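# Black rings in a plane wave

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct exact black holes with compact horizons which approach the maximally supersymmetric plane wave of six-dimensional supergravity in every direction, including the direction of the wave. They are supersymmetric rings with horizon $S^1\times S^3$, and any number of them can be superposed. For all values of the parameters the exterior is analytic and stably causal, and the metric is $C^1$ at the horizons. For a single ring and any $n$ we also obtain solutions whose horizon is $C^n$. All of these lift to type IIB solutions supported by five-form flux alone.

## 1. Introduction

Much of what we know about gravity in flat space and in anti-de Sitter space was learned by placing a black hole there. One would like to do the same in a plane wave, where strings can be quantized and compared with gauge theory [1]. The difficulty is that a localized object breaks translations along the wave, and the usual solution generating techniques rely on that symmetry.

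The early work is reviewed by Hubeny and Rangamani [2]. A pp-wave has no event horizon [3], but there are black strings and branes with plane wave asymptotics in the transverse directions [4,5]. The six-dimensional string of [6] deforms the wave by a finite amount even there. The review ends by asking for black holes in place of black strings, and for five-form support.

The brane solutions of [7], some of which include five-form flux, are also extended along the wave. So are the supertubes of [8], which have either closed timelike curves or a singular horizon. Le Witt and Ross proposed falloff conditions for asymptotically plane wave spacetimes [9]. Their perturbative study of vacuum waves then found no regular black hole, and suggested that localized sources violate those conditions [10]. Compact horizons have been obtained in the blackfold approximation [11]. The numerical solutions of [12] are uniform along a light-cone circle, and [13] notes that no supersymmetric black object is known in the eleven-dimensional wave. We know of no earlier exact solution with a compact horizon in an uncompactified plane wave.

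Here we construct such solutions in the six-dimensional wave $\mathcal P_6$ [14]. Their horizons are localized along the wave as well as across it, and the metric obeys the falloff rates of [9].

Several ingredients are borrowed. We use the equations of Gutowski, Martelli and Reall [15], which can be solved linearly as in [16]. Smooth geometries sourced by a curve in $\mathbf R^4$, with a straight line giving the plane wave, come from [17]. A black hole displaced along the axis of a round ring was constructed in [18], without a global check of causality. Local regularity conditions for supertubes of varying density were derived in [19], where the rotation one-form was not fully determined. The idea of smoothing a horizon by cancelling multipoles is from [20].

The main new step is a closed formula for the rotation one-form, valid for any position of the black holes. It lets us prove regularity, causality and the asymptotics globally.

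Section 2 fixes definitions, and Section 3 gives the solutions and states their properties. Sections 4 and 5 treat the exterior and its asymptotics, and Sections 6 and 7 the horizons. We conclude in Section 8.

## 2. Definitions

Minimal six-dimensional supergravity has a metric and a closed self-dual three-form $G$, with $R_{\mu\nu}=G_{\mu\rho\sigma}G_\nu{}^{\rho\sigma}$.

Let $z\in\mathbf R^4$ be the transverse position and $x\in\mathbf R^3$ its image under the Hopf map, normalized so that $r\equiv|x|=|z|^2/4$. Then

$$dz^2=r\,e^2+V\,dx^2,\qquad V=\frac1r,\qquad e=d\psi+A,\qquad de=*_3dV,\tag{2.1}$$

where $\psi$ has period $4\pi$. The following objects have polynomial components in $z$:

$$x^i,\quad r,\quad r\,e,\quad e\wedge dx^i-V*_3dx^i,\quad x^ie+V(x\times dx)^i,\quad V\,d^3x .\tag{2.2}$$

Indeed, $re$ is dual to $\partial_\psi$, and the two-forms are the constant Kähler forms. The next entry is their contraction with $-\frac12z\cdot\partial_z$. The last is the contraction of the volume form with $\partial_\psi$.

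We write the wave $\mathcal P_6$ in a rotating frame,

$$g_0=-2\,du\,(dv-re)+dz^2,\qquad G_0=-\tfrac12\,du\wedge d(re).\tag{2.3}$$

The shift $\psi\to\psi-u$ gives the familiar form $-2\,du\,dv-\frac14|z|^2du^2+dz^2$. Besides the covariantly constant $\partial_v$, the metric (2.3) has the twisting null Killing vector $\partial_u$. We shall break the first and keep the second.

We combine $v$ and $x$ into a quaternion $X=v+x$, and set $\langle a,b\rangle={\rm Re}(a\bar b)$. This space is oriented by $dv\wedge d^3x$, with $\phi\wedge*\phi=|\phi|^2\,{\rm vol}$. The radius $R=|X|$ is large when either $|v|$ or $|z|$ is large. The dilation $\delta_L:(u,v,z)\mapsto(u,Lv,\sqrt L\,z)$ multiplies $g_0$ and $G_0$ by $L$.

**Def:** A $u$-independent solution is *asymptotically* $\mathcal P_6$ if its end can be identified with a region $R>R_0$ of the wave in such a way that

$$L^{-1}\delta_L^*(g,G)=(g_0,G_0)+O(1/L)\qquad(L\to\infty)\tag{2.4}$$

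on the shell $1\le R\le2$, together with all derivatives.

For $\delta g=g-g_0$ this gives

$$\delta g_{uu}=O(1),\quad \delta g_{ua}=O(R^{-1/2}),\quad \delta g_{uv},\,\delta g_{ab}=O(R^{-1}),\quad \delta g_{va}=O(R^{-3/2}),\quad \delta g_{vv}=O(R^{-2}),$$

with a further factor $1/R$ for each $\partial_v$. These imply the rates proposed in [9] for four transverse dimensions. They also control large $|v|$.

Following [2], we say that a point can *escape* if a future-directed causal curve from it reaches arbitrarily large $v$ and $|z|$ at bounded $u$. The event horizon is the boundary of the set of such points.

## 3. Plane wave black rings

We use the following case of the results of [15], namely their equations (3.6), (3.21) and (3.24)–(3.31) with a flat base, two Killing vectors and $\mathcal G^+=0$. Suppose that on a domain of $\mathbf R^4$ the functions $H>0$ and $Z$ are harmonic, and that $\alpha=dy+\beta$ and the one-form $k$ obey

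$$d\alpha=*d\alpha,\qquad (1+*)\,dk=Z\,d\alpha .\tag{3.1}$$

Then, in our signature and Hodge conventions, a supersymmetric solution is given by

$$ds^2=\frac1H\left[Z\alpha^2-2\alpha\,(du+k)\right]+H\,|dX|^2,\qquad 2G=d\left[\frac1H\,\alpha\wedge(du+k)\right]-*dH .\tag{3.2}$$

The wave (2.3) corresponds to $H=V$, $Z=1$, $\alpha=Vdv-e$ and $k=Vdv$. Its source is the real axis $x=0$.

Our solutions are obtained by the following steps.

- Let $\Gamma$ consist of the real axis, oriented by increasing $v$, and finitely many oriented round circles, all mutually disjoint. The circles are needed only in Section 7 and may be omitted. For a function $\varphi$ on $\Gamma$ put
$$I[\varphi](X)=\frac1\pi\int_\Gamma\frac{\varphi(F)\,dl}{|X-F|^2},$$
where $F$ runs over $\Gamma$ and $dl$ is arc length. Let $T$ be the unit tangent, viewed as a quaternion.

- Pick one or more distinct points $X_i\notin\Gamma$ and charges $p_i,q_i>0$. With $Y_i=X-X_i$ and $F_i=F-X_i$, set
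$$Z=1+\sum_i\frac{p_i}{|Y_i|^2},\qquad H=I[\sqrt Z]+\sum_i\frac{q_i}{|Y_i|^2}.\tag{3.3}$$

- Set
$$\mathcal A=\langle I[T],dX\rangle,\qquad d\alpha=(1+*)\,d\mathcal A,\qquad k=\mathcal A+\sum_i\frac{p_i}{|Y_i|^2}\,\big\langle I[TF_i^{-1}]\,Y_i,\;dX\big\rangle .\tag{3.4}$$

The form $\mathcal A$ is the Maxwell potential of a constant current along $\Gamma$. Hence $(1+*)d\mathcal A$ is closed away from $\Gamma$, and has flux $\pm4\pi$ through a small sphere linking any component. So $\alpha$ exists as a connection on a circle bundle over $\mathbf R^4\setminus\Gamma$, with $y$ of period $4\pi$.

**Result.** For every choice of these data:

**(a)** The fields (3.2) are a supersymmetric solution. They extend analytically over $\Gamma$, where the $y$ circle shrinks. We call the resulting spacetime over $\mathbf R^4\setminus\{X_i\}$ the exterior.

**(b)** The gradient of $u$ is timelike throughout the exterior, which is therefore stably causal.

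**(c)** The solution is asymptotically $\mathcal P_6$.

**(d)** Each $X_i$ is a degenerate event horizon with cross-section $S^1\times S^3$ and area $8\pi^3q_i\sqrt{p_i}$. The metric has a $C^1$ extension through it, in which $G$ is continuous.

In addition:

**(e)** For a single ring with any position and charges, and any $n\ge2$, the circles can be chosen so that $(g,G)$ extends through the horizon as a $C^n$ solution.

We first check the field equations. The functions $H$ and $Z$ are harmonic, so only the second equation of (3.1) needs an argument. For a quaternion field $m=m_0+\eta$, define $Dm=\sum_a(\partial_am)\,\bar e_a$, where $e_a$ are the four unit quaternions. Then

$${\rm Im}\,Dm=\partial_v\eta-\nabla m_0+\nabla\times\eta .$$

These are the components of $(1+*)\,d\langle m,dX\rangle$ in the basis $dv\wedge dx^j+*_3dx^j$.

Fix $F$ and put $\xi=X-F=Y_i-F_i$. Since $DY_i=4$,

$$D\,\frac{TF_i^{-1}Y_i}{|Y_i|^2|\xi|^2}=\frac{2\,TF_i^{-1}(\xi-Y_i)\,\bar\xi}{|Y_i|^2|\xi|^4}=-\frac{2\,T\bar\xi}{|Y_i|^2|\xi|^4}=\frac1{|Y_i|^2}\,D\,\frac{T}{|\xi|^2}.\tag{3.5}$$

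Integrating along $\Gamma$ gives $(1+*)dk=Z(1+*)d\mathcal A$, as required.

The simplest example has no circles and one centre at $X_1=a\hat a$, with $a>0$ and $\hat a$ a unit imaginary quaternion. Then $\alpha=Vdv-e$ and

$$H=\frac q{|Y_1|^2}+\frac1\pi\int_{-\infty}^\infty\frac{\sqrt{1+p/(\sigma^2+a^2)}}{r^2+(v-\sigma)^2}\,d\sigma,\qquad k=\frac{dv}r+\frac{p\,\big\langle(v+(r+a)\hat a)\,Y_1,\,dX\big\rangle}{r\,[v^2+(r+a)^2]\,|Y_1|^2}.$$

This ring sits at $v=0$ and wraps a Hopf circle of coordinate radius $|z|=2\sqrt a$.

To lift any of the solutions to type IIB, take the product with a flat $T^4$ with Kähler form $J$, and set

$$F_5=2\,G\wedge J,\tag{3.6}$$

with constant axio-dilaton and no three-form flux. The form $F_5$ is closed, and it is self-dual for a suitable orientation. In $R_{MN}=\frac1{96}F_{MPQRS}F_N{}^{PQRS}$, the six-dimensional components reproduce the equation of Section 2 because $J_{mn}J^{mn}=4$. The mixed components vanish identically. The torus components are proportional to $G_{\mu\nu\rho}G^{\mu\nu\rho}$, which vanishes by self-duality.

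## 4. No pathologies outside the horizons

We now show that $\Gamma$ is only a coordinate singularity. Fix a point on a component $C$ of $\Gamma$. Choose an orientation-preserving Möbius map $W\mapsto X$ which takes the oriented real axis to $C$, with our point at finite $W$. For the line we take $W=X$. In this argument $v,x,r,z$ refer to $W=v+x$.

We have $|dX|^2=\Omega^2|dW|^2$. If $F(\sigma)$ and $\omega(\sigma)$ denote $X$ and $\Omega$ at the real point $W=\sigma$, then

$$|X-F(\sigma)|^2=\Omega\,\omega(\sigma)\left[r^2+(v-\sigma)^2\right].\tag{4.1}$$

Call a tensor *regular* if it is analytic in $(v,z)$, and write $\simeq$ for equality up to regular terms. In this section $O(r^2)$ means $r^2$ times something analytic in $W$.

By (4.1), the contribution of $C$ to $I[\varphi]$ is $V\varphi^P/\Omega$, where

$$\varphi^P(v,r)=\frac r\pi\int\frac{\varphi(\sigma)\,d\sigma}{r^2+(v-\sigma)^2}\tag{4.2}$$

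is the Poisson integral. For bounded analytic $\varphi$, Schwarz reflection shows that $\varphi^P$ is analytic up to $r=0$, where it equals $\varphi(v)$. Therefore

$$h\equiv\Omega\,rH=(\sqrt Z)^P(v,r)+r\cdot(\text{analytic in }W).\tag{4.3}$$

In particular $(h^2-Z_0)/r$ is regular, where $Z_0=Z(F(v))$.

Maxwell's equations are conformally invariant, so near our point $d\mathcal A$ and $d(Vdv)$ have the same source. Their difference is closed and co-closed as a distribution, and hence analytic. We may thus write $\alpha=Vdv-\tilde e$, where $\tilde e-e$ is an analytic one-form in $W$. Define

$$\theta=dv-r\tilde e,\qquad \Xi=2k-Z\alpha-h^2(Vdv+\tilde e).$$

Substituting in (3.2) gives

$$ds^2=\Omega\left[-\frac1h\,\theta\,(2du+\Xi)+h\,(r\tilde e^2+Vdx^2)\right],\tag{4.4}$$

$$2G=d\left[\frac\Omega h\,\theta\wedge\left(du+\tfrac12\Xi\right)\right]+d(\Omega h\,dv\wedge\tilde e)-*dH .\tag{4.5}$$

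By (2.2), both $\theta$ and $r\tilde e^2+Vdx^2$ are regular. At $z=0$ they reduce to $dv$ and $dz^2$. So the metric is regular and Lorentzian provided that $\Xi$ is regular.

To see that it is, evaluate $F$, $T$ and $\omega$ at $\sigma=v$. Put $\xi=X-F$ and $c=\sum_ip_iF_i/(|F_i|^2|Y_i|^2)$. From $Y_i=F_i+\xi$ and (4.2) we find

$$k\simeq\frac V\Omega\,\langle ZT+T\bar c\,\xi,\,dX\rangle,\qquad Z-Z_0=-2\langle c,\xi\rangle+O(r^2).\tag{4.6}$$

Differentiate (4.1) in $X$, and then also in $\sigma$, before setting $\sigma=v$. This gives

$$\langle\xi,dX\rangle=\tfrac12\,\omega\,d(\Omega r^2),\qquad \langle T,dX\rangle=\Omega\,dv-\frac{\omega'}{\omega^2}\langle\xi,dX\rangle .\tag{4.7}$$

The first term of $k$ in (4.6) is therefore $\simeq ZVdv$.

For the second term, write the differential of the Möbius map as $dX=\Lambda_1\,dW\Lambda_2$, with analytic quaternions $\Lambda_{1,2}$. The first relation in (4.7) says that $\xi=(\omega/\Omega)\Lambda_1x\Lambda_2+O(r^2)$. Define a scalar $b_0$ and a vector $b$ by $b_0-b=\omega\Lambda_1^{-1}T\bar c\,\Lambda_1$. Then

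$$\Omega^{-1}\langle T\bar c\,\xi,dX\rangle=(b\cdot x)\,dv+b_0\,r\,dr-b\cdot(x\times dx)+O(r^2).\tag{4.8}$$

The second relation in (4.7) says that $\partial_vX/\Omega=T+(\omega'/\omega^2)\xi$. Evaluating (4.8) on $\partial_v$ therefore gives $b\cdot x=\langle c,\xi\rangle+O(r^2)$, so that $Z-Z_0=-2\,b\cdot x+O(r^2)$. Collecting terms,

$$\Xi\simeq(Z-Z_0)(Vdv+e)+2V(b\cdot x)\,dv-2V\,b\cdot(x\times dx)\simeq-2\,b\cdot(x\,e+V\,x\times dx).\tag{4.9}$$

This is regular by (2.2).

It remains to check the last two terms of (4.5). Up to a regular term coming from $\tilde e-e$, they equal

$$\Omega\left[dv\wedge(e\wedge d_3h+V*_3d_3h)-\partial_vh\,Vd^3x\right]+h\left[dv\wedge(e\wedge d_3\Omega-V*_3d_3\Omega)+\partial_v\Omega\,Vd^3x\right],\tag{4.10}$$

where $d_3$ acts on $x$ only. The second bracket is regular by (2.2). In the first, (4.3) shows that $d_3h$ is a combination of $dr$ and $r\,dx^i$ with regular coefficients. The terms in $r\,dx^i$ are regular, and so is $e\wedge dr+V*_3dr=-d(re)$.

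Two charts of this kind are related away from $z=0$ by an isometry which extends continuously. It commutes with the exponential map, so it is analytic at $z=0$ too. This proves (a).

Causality follows from a short estimate. Completing the square,

$$ds^2=\frac ZH\left(\alpha-\frac{du+k}Z\right)^2-\frac{(du+k)^2}{ZH}+H|dX|^2,\qquad g^{uu}=-ZH+\frac{|k|^2}H .\tag{4.11}$$

The quaternion norm is multiplicative. So (3.4) and the Cauchy–Schwarz inequality give

$$|k|\le I\left[1+\sum_i\frac{p_i}{|F_i||Y_i|}\right]\le\sqrt{Z(X)}\;I[\sqrt Z].$$

Comparing with (3.3), we obtain

$$g^{uu}\le-Z\sum_i\frac{q_i}{|Y_i|^2}<0 .\tag{4.12}$$

By continuity this also holds on $\Gamma$, which proves (b). We orient time by increasing $u$.

## 5. Plane wave asymptotics

Outside a large ball we use (4.4) and (4.5) with $W=X$ and $\Omega=1$. The circles contribute $O(R^{-3})$ to $d\alpha$. Integrating radially from infinity, we can choose $\tilde e-e=O(R^{-2})$. This fixes the identification with the wave.

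The rescaled fields $L^{-1}\delta_L^*(g,G)$ belong to the same family. The circles and the points $X_i$ are scaled by $1/L$, and the charges become $q_i/L$ and $p_i/L^2$. We estimate the rescaled data on the shell $1\le R\le2$. Each estimate holds with all derivatives.

The circles and the poles contribute terms analytic in $X$, of size $O(1/L)$, to $H$, $Z$, $k$ and $\tilde e-e$.

The line contributes through the functions $\varphi^P(Lv,Lr)$, where $\varphi$ is the original $\sqrt Z-1$ or $F_i^{-1}$ on the real axis. Each such $\varphi$ is analytic at $\sigma=\infty$ and vanishes there. Inversion preserves harmonic functions on the half plane, so $\varphi^P$ is an analytic function of $(v,r)/R^2$ vanishing at the origin. Hence $\varphi^P(Lv,Lr)=O(1/L)$ on the shell, up to and including $r=0$. In particular $h=1+O(1/L)$.

The shell is covered by the regions $r\ge\frac12$ and $|v|\ge\frac12$. In the first, $\Xi=O(1/L)$ follows directly from its definition, since $\Xi=0$ for the wave. In the second we use (4.9), where now $b_0+b=c=O(1/L^2)$. The regular terms dropped there are also $O(1/L)$. They come from the analytic contributions above and from the quotients $[\varphi^P(Lv,Lr)-\varphi(Lv)]/r$, which are bounded by $r$-derivatives of $\varphi^P(Lv,Lr)$.

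Inserting these estimates in (4.4), (4.5) and (4.10) gives (2.4), and proves (c).

## 6. Event horizons

Fix a centre and drop its label. Write $Y=\rho\hat n$ with $\hat n\in S^3$, and put $\lambda=\rho^2$. Call a function *tame* if it is analytic in $(\rho,\hat n)$ up to $\rho=0$. We have

$$\hat H\equiv\lambda H=q+\lambda\tilde H,\qquad \hat Z\equiv\lambda Z=p+\lambda\tilde Z,$$

with $\tilde H$ and $\tilde Z$ analytic in $Y$. In radial gauge, $\beta$ is $\lambda$ times a tame one-form on $S^3$. By (3.4), $k=k_\lambda d\lambda+k_S$, where the angular part $k_S$ is tame and $k_\lambda={\rm const}/\lambda+{\rm tame}/\rho$.

Define

$$\kappa=\frac q{2\sqrt p},\qquad K=\frac{\hat H^2/4+\kappa^2\hat Z}{2\kappa},\qquad E=\frac{\hat H^2/4-\kappa^2\hat Z}{2\kappa\lambda}.$$

The choice of $\kappa$ makes $E$ tame. The equation $\partial_\lambda U=k_\lambda+K/\lambda^2$ is solved by constant multiples of $1/\lambda$ and $\ln\lambda$, plus a tame function vanishing at $\rho=0$. So $k'=k_S-d_SU$ is tame, where $d_S$ is the derivative along $S^3$.

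Now set $u=w-U$, $y=y'-\kappa\ln\lambda$ and $\alpha'=dy'+\beta$. The terms in $d\lambda^2$ cancel, leaving

$$ds^2=\frac1{\hat H}\left[\hat Z\alpha'^2+2(\kappa\,d\lambda-\lambda\alpha')(dw+k')+2E\,d\lambda\,\alpha'\right]+\hat H\,d\Omega_3^2,\tag{6.1}$$

$$2G=d\left[\frac{\lambda\alpha'-\kappa\,d\lambda}{\hat H}\wedge(dw+k')-\frac K{\lambda\hat H}\,\alpha'\wedge d\lambda\right]-*dH .\tag{6.2}$$

The metric has tame components and is nondegenerate at $\lambda=0$. The components of $G$ are tame as well. To see this, note that $\partial_\lambda(\lambda\cdot{\rm tame})$ and $*dH$ are tame. Also $K/(\lambda\hat H)={\rm const}/\lambda+{\rm tame}$, and the pole contributes only a multiple of the tame form $d_S\beta\wedge d\lambda/\lambda$.

A tame function is $C^1$ in $\lambda$ if it has no term linear in $\rho$. In (6.1) the linear terms have the form $2\rho\,d\lambda\,\nu$, with $\nu$ a one-form on $S^1\times S^3$. Let $\zeta$ be the vector dual to $-\frac23\nu$ in the spacetime metric at $\lambda=0$. It is tangent to that surface, because $\nu(\partial_w)=0$. Displacing each surface of constant $\lambda$ along $\zeta$ by $\lambda^{3/2}$ cancels the linear terms and preserves tameness. The metric is then $C^1$, and $G$ continuous, up to $\lambda=0$. Both can be extended with this regularity to small negative $\lambda$.

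The surface $\lambda=0$ is null, with future-directed generator $\partial_w=(\kappa/q)\nabla\lambda$. This Killing vector is null throughout the exterior, so the surface gravity vanishes. A cross-section has metric $(p/q)\,dy'^2+q\,d\Omega_3^2$, and hence area $8\pi^3q\sqrt p$.

No point with $\lambda\le0$ can escape. Since $|\nabla\lambda|^2=O(\lambda)$, adding to $\nabla\lambda$ a large multiple of $|\lambda|$ times a future timelike vector makes it future causal. So future causal curves locally obey $\dot\lambda\le{\rm const}\,|\lambda|$, and cannot pass from $\lambda\le0$ to $\lambda>0$.

Every exterior point can escape. A point over $\Gamma$ can first be moved off it along a short timelike curve. By (4.11) and (4.12), any path in $\mathbf R^4$ avoiding $\Gamma$ and the $X_i$ lifts to a future null curve, on setting

$$du+k=H\sqrt Z\,|dX|=Z\alpha .$$

Choose a path which eventually follows $r=\sqrt v$, $v\to\infty$, with the direction of $x$ fixed. There $h-1=O(1/v)$, while $Z-1$ and $k-Vdv$ are $O(1/v^2)$. Thus $du=O(v^{-3/2})\,dv$, and $u$ stays bounded. This proves (d).

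## 7. Smoother horizons

Half-integer powers of $\lambda$ do occur. In the simplest example, the norm $Z/H$ of $\partial_y$ has a nonzero $\lambda^{3/2}$ term, because $I[\sqrt Z]$ strictly decreases with $r$. Limited smoothness of this kind is familiar from multi-centre black holes in flat space [20,21]. We now remove these powers to any given order by choosing the circles.

Take a single centre and use it as origin, so that $Z$ is even in $Y$. For an oriented circle or line $C$ missing the origin, let $I_C$ be its contribution to $I$. Put $N=2n+1$, and define two Taylor polynomials of degree $N$ at $Y=0$:

- $f_1(C)$ is that of the odd part of $I_C[\sqrt Z]$.
- $f_2(C)$ is that of the even part of $I_C[T]$, together with the odd part of $I_C[TF^{-1}]$.

Suppose first that $f_1$ and $f_2$ each sum to zero over $\Gamma$. Average $H$, $\beta$ and $k$ with their pull-backs under $Y\to-Y$. This map preserves orientation and $Z$, and the equations are linear at fixed $Z$. So the averages define a local solution $(g_e,G_e)$.

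In the form (6.1), (6.2), the components of this solution are tame and even in $\rho$. They are therefore analytic in $\lambda$, and continue as a solution to small negative $\lambda$.

The parts of $\tilde H$, $k_S$ and $U$ removed by averaging are $O(\rho^{N+1})$, and that of $\beta$ is $O(\rho^{N+2})$. So $g-g_e$ and $G-G_e$ are tame and $O(\rho^N)=O(\lambda^{n+1/2})$. Their derivatives up to order $n$ vanish at $\lambda=0$. Attaching $(g_e,G_e)$ behind the horizon gives a $C^n$ solution.

To make the sums vanish we use the following fact. Let $\mathcal M$ be the connected manifold of oriented circles missing the origin, and let $-C$ be the image of $C$ under $Y\to-Y$.

*Let $f$ be a smooth map from $\mathcal M$ to a finite-dimensional vector space, with $f(-C)=-f(C)$. Then every element of the span $\mathcal W$ of its values is a finite sum $\sum_jf(C_j)$. The circles $\pm C_j$ can all be taken disjoint from each other and from any given finite set of circles and lines.*

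The images of $df$ span $\mathcal W$. Otherwise some nonzero linear functional on $\mathcal W$ would be constant on $f(\mathcal M)$, and hence zero there by oddness. So there is a tuple $B=(D_1,\dots,D_d,-D_1,\dots,-D_d)$ at which the map $\sum f$ vanishes and is a submersion onto $\mathcal W$. Finite sums of values thus cover a neighbourhood of zero, and by repetition all of $\mathcal W$.

Take a tuple with the desired sum and append three copies of $B$. Nearby tuples with the same sum form a manifold. Its projection onto any two entries is open, because an untouched copy of $B$ can compensate for small changes in them. Each unwanted intersection is a closed, nowhere dense condition on at most two entries, since a small translation separates two curves in $\mathbf R^4$. The finitely many such conditions can therefore be avoided simultaneously. This proves the fact.

Both $f_1$ and $f_2$ are odd under $C\to-C$. Their values on the line are limits of their values on large circles, and so lie in the corresponding spans. We first apply the fact to $f_1$, adding circles which cancel $f_1$ of the line.

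Next let $C^*$ be $-C$ with its orientation reversed. Reversal preserves $f_1$ and changes the sign of $f_2$. So the pair $C\cup C^*$ contributes nothing to $f_1$, and contributes $2f_2(C)$ to $f_2$. Applying the fact to $2f_2$, we add such pairs to cancel the total $f_2$ without disturbing $f_1$. This proves (e). Properties (a)–(d) hold for any choice of circles, so they are unaffected.

## 8. Discussion

We have obtained exact black holes with compact horizons in a maximally supersymmetric plane wave. Their exteriors are analytic and stably causal, and their fields decay in all directions. There is no conflict with [3], since the surviving null Killing vector is not covariantly constant. It is not hypersurface orthogonal either, so the solutions lie outside the reach of the method of [4].

For the wave $\mathcal P_6\times T^4$, this meets both requests of [2]. The horizons are localized in all the noncompact directions, and the lift (3.6) is supported by five-form flux alone. The solutions also show that, in supergravity, a localized source can obey the falloff rates of [9].

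Several things are not achieved. The background is not the ten-dimensional wave of [1], where the problem remains open. The horizons are extremal, and are rings rather than spheres. For several rings we have established only a $C^1$ extension, without imposing the field equations behind the horizons. For one ring we have reached any finite differentiability, but not $C^\infty$.

It would be interesting to find non-extremal versions of these solutions. One would also like to compute their conserved charges, and to compare the area $8\pi^3q\sqrt p$ with a count of states in the plane wave limit of the D1–D5 system.
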